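# On the main gap and the number of $L_{\infty\lambda}$-equivalent, non-isomorphic models of a theory for $\lambda$ singular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be singular of uncountable cofinality. For a model $M$ of size $\lambda$, write $\mathrm{No}(M)$ for the number of isomorphism types of size $\lambda$ in its $L_{\infty\lambda}$-equivalence class. For $\lambda>2^{\aleph_0}$, Shelah showed that $\mathrm{No}(M)=1$ throughout a countable classifiable theory. When $\lambda$ is a strong limit, he showed that every other countable theory has a model with $\mathrm{No}(M)=2^\lambda$. This paper removes the strong limit hypothesis. If $\operatorname{cf}\lambda\ge\aleph_2$, or if $\lambda=\aleph_{\alpha+\omega_1}$, no hypothesis replaces it. For the remaining $\lambda$ a pcf condition suffices which follows from Shelah's Weak Hypothesis. For unsuperstable theories the construction also works below the continuum, and in every pseudo-elementary class whose defining theory has size $<\lambda$.

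## 1. Introduction

We write $M\equiv_{\infty\lambda}N$ for equivalence in $L_{\infty\lambda}$. If $|M|=\lambda$, then $\mathrm{No}(M)$ is the number of isomorphism types of models $N\equiv_{\infty\lambda}M$ with $|N|=\lambda$. Thus $\mathrm{No}(M)=1$ says that Scott's isomorphism theorem holds for $M$. We ask for which first-order theories this is true of all models of a given singular size.

If $\operatorname{cf}\lambda=\aleph_0$, then $\mathrm{No}(M)$ is always $1$, by Scott [Sc] and Chang [Ch]. For regular uncountable $\lambda$ that is not weakly compact, $V=L$ leaves only the values $1$ and $2^\lambda$ [Pa, Sh129]. Weakly compact cardinals are treated in [SV718].

For $\lambda>\operatorname{cf}\lambda=\kappa>\aleph_0$, Shelah [Sh188] found a model with $\mathrm{No}(M)>1$ when $\lambda^{\aleph_0}=\lambda$. Continuing [Sh189, Sh228], Shelah and Väisänen [SV644] realized every nonzero value up to $\lambda^\kappa$, assuming $\theta^\kappa<\lambda$ for all $\theta<\lambda$. Those structures are built for the purpose. For models of a prescribed theory the known result is the following. A countable complete theory is *classifiable* if it is superstable and has neither DOP nor OTOP.

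**Theorem 1** (Shelah). *Let $T$ be countable and complete, $\lambda>2^{\aleph_0}$ and $\operatorname{cf}\lambda>\aleph_0$.*

*(a) If $T$ is classifiable, then $\mathrm{No}(M)=1$ for every model of $T$ of size $\lambda$* [Sh:c, XIII 1.1].

*(b) If $T$ is not classifiable and $\lambda$ is regular or a strong limit, then $\mathrm{No}(M)=2^\lambda$ for some model of $T$ of size $\lambda$* [Sh220].

The present paper treats the singular cardinals that (b) leaves out. Definition 2.6 isolates a class of *exceptional* singular cardinals. By Lemma 2.7, $\lambda$ is **not** exceptional if any one of the following holds:

- $\operatorname{cf}\lambda\ge\aleph_2$;
- $\lambda=\aleph_{\alpha+\omega_1}$ for some $\alpha$;
- $\lambda^{\aleph_0}=\lambda$;
- Shelah's Weak Hypothesis (see [GS]) holds at $\lambda$, that is, only countably many singular $\rho<\lambda$ have $\operatorname{pp}(\rho)\ge\lambda$.

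**Theorem 2.** *Let $\lambda$ be singular, of uncountable cofinality, and not exceptional. Put $\chi=2^{\aleph_1}$ if both $\operatorname{cf}\lambda=\aleph_1$ and $\lambda<2^{\aleph_0}$, and $\chi=2^\lambda$ otherwise.*

*(a) Let $T\subseteq T_1$ be complete theories, with $T$ unsuperstable and $|T_1|<\lambda$. Then $T$ has $\chi$ pairwise $L_{\infty\lambda}$-equivalent models of size $\lambda$, all reducts of models of $T_1$, none elementarily embeddable in another.*

*(b) If $T$ is countable and superstable with DOP or OTOP, and $\lambda>2^{\aleph_0}$, then $T$ has $2^\lambda$ pairwise $L_{\infty\lambda}$-equivalent, non-isomorphic models of size $\lambda$.*

For example, ZFC proves that there are non-isomorphic $L_{\infty\lambda}$-equivalent dense linear orders, real closed fields, and models of arithmetic of size $\lambda=\aleph_{\omega_1}$. Together with Theorem 1 we obtain the main gap.

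**Theorem 3.** *Let $T$ be countable and complete. Let $\lambda>2^{\aleph_0}$ have uncountable cofinality and not be exceptional. If $T$ is classifiable, all its models of size $\lambda$ have $\mathrm{No}(M)=1$. Otherwise one of them has $\mathrm{No}(M)=2^\lambda$.*

Two questions remain open, both at cofinality $\aleph_1$. I do not know whether an exceptional cardinal can exist, or whether $\chi$ can always be taken to be $2^\lambda$.

The models are Ehrenfeucht–Mostowski models over trees with $\omega+1$ levels. A branch is a concatenation of finite blocks, and each block lists ordinals below one regular cardinal $\theta_k<\lambda$. In a *twisted* branch, every letter also announces an upper bound for its whole block. A set of size $<\lambda$ is bounded in almost all $\theta_k$, so $L_{\infty\lambda}$ cannot detect twisting. An embedding, however, cannot imitate a long block by finitely many twisted branches, since each must name its bound too early. Pcf theory keeps the number of branches down to $\lambda$.

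Several ingredients are borrowed. Twisting by a coset is in the spirit of the quotient limits of [Sh228, SV644]. Bounds announced in advance occur in Havlin and Shelah [HS]. The analysis of embeddings through terms is Shelah's [Sh:c, VIII], and Case II below adapts the counting of club guessing invariants from Kojman and Shelah [KS].

## 2. Preliminaries

**Definition 2.1.** Let $\Lambda$ be a linear order, whose elements we call *letters*. Two $\omega$-sequences *share a tail* if they become equal after finitely many initial terms are deleted from each. A set $B\subseteq{}^\omega\Lambda$ is *tail-closed* if it is closed under this relation. Put $I(B)={}^{<\omega}\Lambda\cup B$.

Two finite tuples from such trees are *similar* if corresponding members have the same length, and corresponding pairs have the same lexicographic order and longest common initial segments of the same length.

**Definition 2.2.** A *tree template* consists of vocabularies $\tau\subseteq\tau_1$, formulas $\varphi_n\in L_{\infty\omega_1}(\tau)$, and, for each tree $I=I(B)$, a $\tau_1$-structure $\mathrm{EM}^1(I)$ generated by finite tuples $a_t$, $t\in I$. We require:

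1. similar tuples $\bar t$, possibly from different trees, give tuples $a_{\bar t}$ with the same quantifier-free type;
2. for $\eta\in B$ and $t\in{}^n\Lambda$, $\varphi_n(a_\eta,a_t)$ holds if and only if $t=\eta\restriction n$.

The $\tau$-reduct is denoted by $\mathrm{EM}(I)$.

**Fact 2.3** (Shelah).

*(a) If $T\subseteq T_1$ are complete and $T$ is unsuperstable, there is a tree template with first-order $\varphi_n$ in the vocabulary of $T$, with $|\tau_1|\le|T_1|+\aleph_0$ and $\mathrm{EM}^1(I)\models T_1$* ([Sh:c, VII §3], [ShE59, §1]).

*(b) If $T$ is countable and superstable with DOP or OTOP, there is an Ehrenfeucht–Mostowski template for linear orders, in a vocabulary of size at most $2^{\aleph_0}$, that yields models of $T$ whose skeleton is ordered by a fixed $L_{\infty\omega_1}$-formula in the vocabulary of $T$* (see [HT], [Mo, §4]).

Part (b) also gives a tree template. Given $I(B)$, order lexicographically the members of $B$ and the sequences $t^\frown(-\infty)$, $t^\frown(+\infty)$ for finite $t$, and apply the template to this order. Then $t$ is an initial segment of $\eta$ exactly when $t^\frown(-\infty)<\eta<t^\frown(+\infty)$.

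**Definition 2.4.** Write $B\rightsquigarrow B'$ if for each $Y\subseteq\Lambda$ of size $<\lambda$ there is an order automorphism $e$ of $\Lambda$ such that
$$\eta\in B\iff e\circ\eta\in B'\qquad\text{for all }\eta\in{}^\omega Y.$$

**Lemma 2.5.** *Suppose $\lambda$ is uncountable, $\Lambda$ is an ordered field, $B$ and $B'$ are tail-closed, and $B\rightsquigarrow B'\rightsquigarrow B$. If $\bar t$ from $I(B)$ and $\bar t'$ from $I(B')$ are similar, then*
$$(\mathrm{EM}^1(I(B)),a_{\bar t})\equiv_{\infty\lambda}(\mathrm{EM}^1(I(B')),a_{\bar t'}).$$

*Proof.* Consider a nonempty $D\subseteq{}^{<\omega}\Lambda$, closed under initial segments, with an order automorphism $e_t$ of $\Lambda$ for each $t\in D$. Define $h$ on $D$ by $h(\emptyset)=\emptyset$ and $h(t^\frown y)=h(t)^\frown e_t(y)$, and extend it to the branches through $D$. It preserves similarity. Call this system a *position* if $\eta\in B\iff h(\eta)\in B'$ for all branches $\eta$ through $D$. The inverse of a position is a position for $(B',B)$.

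Any increasing finite tuple in an ordered field can be moved to any other of the same length by a piecewise affine automorphism of the order. Hence some position maps $\bar t$ to $\bar t'$, with $D$ the set of finite initial segments of members of $\bar t$ together with $\emptyset$.

Now take a position and fewer than $\lambda$ elements of $I(B)$. Let $Y$ be the set of their letters, and choose $e$ as in Definition 2.4. Enlarge $D$ to $\{t^\frown w:t\in D,\ w\in{}^{<\omega}Y\}$, putting $e_t=e$ at the new nodes. A new branch $\eta$ has a tail $\eta'\in{}^\omega Y$, and $h(\eta)$ shares a tail with $e\circ\eta'$. So we again have a position, and it covers the given elements. The other direction is symmetric.

Each position induces an isomorphism between the generated substructures of the two models. These isomorphisms have the back-and-forth property for sets of size $<\lambda$, and hence preserve $L_{\infty\lambda}$-formulas. $\square$

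Taking $B=B'$ shows that, inside one model, the truth value of $\varphi_n$ on terms depends only on the terms and the similarity type of their indices.

**Definition 2.6.** Let $\lambda>\operatorname{cf}\lambda=\kappa>\aleph_0$. We call $\lambda$ *exceptional* unless the following exist:

- an increasing sequence $\langle\theta_k:k<\kappa\rangle$ of regular cardinals with limit $\lambda$;
- a stationary $S\subseteq\kappa$;
- for each $\delta\in S$ an increasing *ladder* $\langle\delta_n:n<\omega\rangle$ with limit $\delta$, such that $\prod_n\theta_{\delta_n}$ has true cofinality $<\lambda$ modulo finite sets.

We use three standard results of Shelah's pcf theory [Sh:g, AM].

- **(P1)** If $\rho$ is singular of cofinality $\aleph_0$, some increasing $\omega$-sequence of regular cardinals with limit $\rho$ has product of true cofinality $\rho^+$ modulo finite sets.
- **(P2)** If $\rho$ is singular of uncountable cofinality, there is a club $C\subseteq\rho$ of order type $\operatorname{cf}\rho$ such that $\prod_{\gamma\in C}\gamma^+$ has true cofinality $\rho^+$ modulo bounded sets.
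- **(P3)** Let $\mathfrak a$ be a set of regular cardinals with $|\mathfrak a|<\min\mathfrak a$. Every ultrafilter $U$ on $\mathfrak a$ contains a set $\mathfrak b$ with $\max\operatorname{pcf}\mathfrak b=\operatorname{cf}(\prod\mathfrak a/U)$. Moreover, $\prod\mathfrak a$ has true cofinality $\max\operatorname{pcf}\mathfrak a$ modulo the ideal of subsets with smaller $\max\operatorname{pcf}$.

**Lemma 2.7.** *If $\lambda$ is exceptional, then $\operatorname{cf}\lambda=\aleph_1$, $\lambda$ is not of the form $\aleph_{\alpha+\omega_1}$, and $\operatorname{pp}(\rho)>\lambda$ for club many $\rho<\lambda$. In particular $\lambda^{\aleph_0}>\lambda$.*

*Proof.* For $\lambda=\aleph_{\alpha+\omega_1}$, take $\theta_k=\aleph_{\alpha+k+1}$ and apply (P1) at each limit $\delta<\omega_1$.

In general, let $\langle\lambda_k:k<\kappa\rangle$ be a continuous increasing sequence of cardinals above $\kappa$ with limit $\lambda$, and put $\theta_k=\lambda_k^+$. Any set $\mathfrak b$ of these $\theta_k$ of order type $\omega$ has an infinite subset whose product has a true cofinality modulo finite sets, at most $\max\operatorname{pcf}\mathfrak b$. To see this, take an infinite subset with least $\max\operatorname{pcf}$ and apply (P3).

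If $\operatorname{cf}\delta=\aleph_0$ and $\operatorname{pp}(\lambda_\delta)\le\lambda$, we therefore get a ladder on $\delta$ whose true cofinality is at most $\lambda$. Being regular, it is below $\lambda$. This gives the assertion about $\operatorname{pp}$ when $\kappa=\aleph_1$.

Suppose $\kappa>\aleph_1$ and $E\subseteq\kappa$ is club. Choose a limit point $\gamma$ of $E$ of cofinality $\aleph_1$. By (P2) and (P3), some infinite $\mathfrak b\subseteq\{\theta_k:k\in E\cap\gamma\}$ has $\max\operatorname{pcf}\mathfrak b\le\lambda_\gamma^+<\lambda$. Thinning out its first $\omega$ elements gives a suitable ladder with limit in $E$. So the suitable $\delta$ form a stationary set. $\square$

## 3. The trees of twisted branches

Fix a non-exceptional $\lambda>\operatorname{cf}\lambda=\kappa>\aleph_0$, witnesses as in Definition 2.6, and a tree template with $|\tau_1|<\lambda$. One ingredient of the construction depends on which of three cases holds:

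$$\text{I. }\ \lambda<2^{\aleph_0};\qquad \text{II. }\ 2^{\aleph_0}\le\lambda<\lambda^{\aleph_0};\qquad \text{III. }\ \lambda^{\aleph_0}=\lambda.$$

Choose a regular $\mu$ with $\kappa+|\tau_1|\le\mu<\lambda$. In Case II also require $\mu^{\aleph_0}>\lambda$, which is possible because $\kappa$ is uncountable. Put $\sigma=\mu^{++}$. After discarding an initial segment of the $\theta_k$ we may assume $\theta_0>\sigma$. Let
$$\theta_k^-=\sup(\{\sigma\}\cup\{\theta_l:l<k\})<\theta_k,\qquad W_k=[\theta_k^-,\theta_k).$$
For a club $E\subseteq\kappa$ and $\delta\in S$, put $Z(E,\delta)=\{n:E\cap(\delta_n,\delta_{n+1}]\ne\emptyset\}$. This set is infinite exactly when $\delta$ is a limit point of $E$.

**Lemma 3.1.** *After passing to subsequences of the ladders, there are pairwise disjoint $S_i\subseteq S$, $i<\kappa$, with the following property. For every $i$ and every club $E\subseteq\kappa$, there is $\delta\in S_i$ such that $Z(E,\delta)$ is infinite, and equals $\omega$ if $\kappa>\aleph_1$.*

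*Proof.* Split $S$ into stationary sets $S_i$. This suffices if $\kappa=\aleph_1$.

If $\kappa>\aleph_1$, we use Shelah's club guessing argument. For each $i$ there is a club $E^*$ such that every club $E\subseteq E^*$ has a limit point $\delta\in S_i$ with $Z(E,\delta)=Z(E^*,\delta)$. Otherwise we could build a decreasing $\omega_1$-sequence of clubs, each refuting this for its predecessor. A limit point in $S_i$ of their intersection would give a strictly decreasing $\omega_1$-sequence of subsets of $\omega$.

Keep in $S_i$ only the limit points $\delta$ of $E^*$, and replace their ladders by $\langle\delta_n:n\in Z(E^*,\delta)\rangle$. The true cofinalities do not change. $\square$

**Lemma 3.2.** *For each $\delta\in S$ there is a family $\mathcal G_\delta$ of at most $\lambda$ functions $g:\omega\times\mu\to\lambda$, with each $g(n,\cdot)$ strictly increasing into $W_{\delta_n}$, such that the following holds. Given clubs $C_k\subseteq\theta_k$ for $k<\kappa$, there is $G:\kappa\times\mu\to\lambda$ such that each $G(k,\cdot)$ is strictly increasing into $C_k\cap W_k$, and*
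$$G^\delta:(n,\iota)\mapsto G(\delta_n,\iota)$$
*belongs to $\mathcal G_\delta$ for every $\delta\in S$.*

*Proof.* By Shelah's club guessing theorem [AM, §2], there is a family $\mathcal D$ of at most $\sigma$ subsets of $\sigma$, each of order type $\mu$, such that every club in $\sigma$ includes one of them. For each $\gamma\in W_k\setminus\{\theta_k^-\}$ of cofinality $\sigma$, fix an increasing continuous cofinal map $e_\gamma:\sigma\to\gamma\setminus\theta_k^-$.

Let $\langle f^\delta_\zeta:\zeta<\rho_\delta\rangle$, with $\rho_\delta<\lambda$, be a scale in $\prod_n\theta_{\delta_n}$ for eventual domination $<^*$. Call $u\in\prod_nW_{\delta_n}$ a *top* if every $e_{u(n)}$ is defined and, for some $\zeta^*\le\rho_\delta$,
$$v<^*u\iff v<^*f^\delta_\zeta\text{ for some }\zeta<\zeta^*\qquad\Big(v\in\prod_n\theta_{\delta_n}\Big).$$
Tops with the same $\zeta^*$ have the same functions below them, so they agree almost everywhere. Hence there are at most $\lambda$ tops. Let $\mathcal G_\delta$ consist of the functions $(n,\iota)\mapsto e_{u(n)}(D(\iota))$, where $u$ is a top, $D\in\mathcal D$, and $D(\iota)$ is the $\iota$-th element of $D$.

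Given the $C_k$, choose pointwise increasing functions $h_\alpha\in\prod_k(C_k\cap W_k)$ for $\alpha<\sigma$, and ordinals $\zeta(\delta,\alpha)$, such that for all $\delta\in S$
$$\langle h_\alpha(\delta_n)\rangle_n<^*f^\delta_{\zeta(\delta,\alpha)}<\langle h_{\alpha+1}(\delta_n)\rangle_n.$$
This is possible since each $\theta_k$ is regular and exceeds $\sigma$ and $\kappa$. Let $h$ be the pointwise supremum of the $h_\alpha$. As $\sigma$ is regular and uncountable, $\langle h(\delta_n)\rangle_n$ is a top for every $\delta$, with $\zeta^*=\sup_\alpha\zeta(\delta,\alpha)$.

The set $\{\alpha<\sigma:e_{h(k)}(\alpha)\in C_k\text{ for all }k<\kappa\}$ is club, so it includes some $D\in\mathcal D$. Put $G(k,\iota)=e_{h(k)}(D(\iota))$. $\square$

**Definition 3.3.** Let $\Lambda=\mathbb Q(X_\alpha:\alpha<\lambda)$, ordered so that $X_\alpha$ exceeds every element of $\mathbb Q(X_\beta:\beta<\alpha)$. The *support* $\operatorname{supp}y$ of a letter $y$ is the finite set of indices of the variables on which it depends. Its *shape* is obtained by renaming these variables, in order, as $X_0,X_1,\dots$. The comparison of two letters depends only on their shapes and the relative position of their supports.

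Let $O$ be the convex subgroup of elements bounded in absolute value by a natural number, and put
$$[\alpha_1,\dots,\alpha_5]=X_{\alpha_1}+X_{\alpha_2}^2+X_{\alpha_3}^3+X_{\alpha_4}^4+X_{\alpha_5}^5.$$
Different quintuples lie in different cosets of $O$. For a letter in $[\alpha_1,\dots,\alpha_5]+O$, we call $\alpha_4$ its *clock* and $\alpha_5$ its *entry*. Note that $X_j/X_\beta\in O$ whenever $j<\beta$.

**Definition 3.4.** For $i<\kappa$, let $L_i=\{\varepsilon<\theta_i:\operatorname{cf}\varepsilon=\aleph_0\}$, and fix $\xi_i:L_i\to\theta_i$ with all fibres stationary. Fix an increasing sequence $\langle\varepsilon_n:n<\omega\rangle$ cofinal in each such $\varepsilon$.

A *schedule* for $\varepsilon\in L_i$ is a sequence $r=\langle r_n:n<\omega\rangle$ in which each $r_n$ is a nonempty finite sequence of pairs $(\iota_s,c_s)$, with
$$\iota_0<\iota_1<\dots<\mu,\qquad\varepsilon>c_0>c_1>\cdots.$$
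Below we specify a set $\mathcal R_{i,\varepsilon}$ of at most $\lambda$ schedules. For $r\in\mathcal R_{i,\varepsilon}$, $\delta\in S_i$ and $g\in\mathcal G_\delta$, we define a *basic branch* with parameters $(i,\varepsilon,\delta)$. It is the concatenation of $\omega$ finite *blocks*, where block $n$ lists the letters
$$[\,i,\ \xi_i(\varepsilon),\ \varepsilon_n,\ c_s,\ g(n,\iota_s)\,]$$
for the successive pairs $(\iota_s,c_s)$ of $r_n$. Along block $n$ the entries increase inside $W_{\delta_n}$ and the clocks decrease.

*Case I.* Choose infinite sets $A_{i,\varepsilon}\subseteq\omega$. If $\kappa>\aleph_1$, make them almost disjoint for distinct $\varepsilon$. If $\kappa=\aleph_1$, let them all be $\omega$. The only schedule in $\mathcal R_{i,\varepsilon}$ has $r_n=\langle(s,n-s):s\le n\rangle$ for $n\in A_{i,\varepsilon}$, and $r_n=\langle(0,0)\rangle$ otherwise.

*Case II.* Fix an injection $p:{}^{<\omega}\mu\to\mu$. For $w\in{}^\omega\mu$, let
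$$r^w_n=\langle(\omega\cdot p(w\restriction n)+s,\ n-s):s\le n\rangle.$$
By recursion on $\varepsilon$, put $\mathcal R_{i,\varepsilon}=\{r^w\}$, where $w$ satisfies:

> $(\ast)$ If $b$ is a basic branch with parameters $(i,\varepsilon',\delta)$, where $\varepsilon'<\varepsilon$, and $g\in\mathcal G_\delta$, then for only finitely many $n$ does an entry of $b$ lie in an interval $[g(n,\iota),g(n,\iota+1))$ with $\iota$ occurring in $r_n^w$.

Such a $w$ exists. For fixed $b$ and $g$, an entry of $b$ determines at most one pair $(n,\iota)$, and hence at most one sequence $w\restriction n$. So all $w$ that fail $(\ast)$ for $b,g$ take their values in one countable set, and there are at most $2^{\aleph_0}\le\lambda$ of them. There are at most $\lambda$ pairs $(b,g)$, while $\mu^{\aleph_0}>\lambda$.

*Case III.* Let $\mathcal R_{i,\varepsilon}$ contain all schedules for $\varepsilon$.

**Definition 3.5.** Let $b$ be a basic branch with parameters $(i,\varepsilon,\delta)$. A *promise* for $b$ is a pair $(j,g')\in\kappa\times\mathcal G_\delta$ such that either $j\ge\delta$, or for all large $n$ the ordinal $g'(n,0)$ exceeds all entries of block $n$ of $b$. We call $g'(n,0)$ its *bound* at block $n$. We identify the promise with the sequence of letters that equals $X_j/X_{g'(n,0)}$ at every place of block $n$.

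For $z:\{(i,\xi):i<\kappa,\ \xi<\theta_i\}\to\{0,1\}$, let $B_z$ consist of all sequences that share a tail with a sequence
$$b+m_1p_1+\dots+m_lp_l.\tag{1}$$
Here $b$ is a basic branch with parameters $(i,\varepsilon,\delta)$, the $p$'s are promises for $b$, $l\ge0$, and the $m$'s are integers with sum $z(i,\xi_i(\varepsilon))$. The sequence (1) is *twisted* if this sum is $1$ and *untwisted* if it is $0$. Put $I_z=I(B_z)$.

**Lemma 3.6.** *The models $\mathrm{EM}(I_z)$ have size $\lambda$ and are pairwise $L_{\infty\lambda}$-equivalent.*

*Proof.* There are at most $\lambda$ basic branches and promises, so $|I_z|=\lambda$. Every basic branch has a promise with $j=\delta$, so $B_z$ is nonempty. Being tail-closed, it contains a branch through every node. Thus $\varphi_1$ separates the tuples $a_t$ with $t$ of length one, and the model has size $\lambda$.

By Lemma 2.5 it remains to show $B_z\rightsquigarrow B_{z'}$. Let $|Y|<\lambda$, and let $A$ be the union of the supports of the letters in $Y$. Choose $j$ with $|A|<\theta_j$. Lemma 3.2 gives $G$ with $G(k,0)>\sup(A\cap\theta_k)$ for all $k\ge j$. Whenever $i<\kappa$, $\xi<\theta_i$ and $x\in W_k$, let $e$ translate the coset $[i,\xi,\gamma,c,x]+O$ by
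$$\big(z'(i,\xi)-z(i,\xi)\big)\,X_j/X_{G(k,0)}.$$
Let $e$ fix all other letters. Since $O$ is convex, $e$ is an order automorphism.

Let $\eta\in{}^\omega Y$, and suppose that $\eta$ or $e\circ\eta$ shares a tail with a sequence (1). In either case almost all entries of $b$ lie in $A$. Hence $(j,G^\delta)$ is a promise for $b$: either $j\ge\delta$, or $\delta_n\ge j$ for large $n$. On a tail, $e$ adds $z'(i,\xi)-z(i,\xi)$ times this promise, where $\xi=\xi_i(\varepsilon)$. Therefore $\eta\in B_z\iff e\circ\eta\in B_{z'}$. $\square$

We turn to non-embeddability. **Until the end of Lemma 3.10, assume that**

- $z(i,\xi)=0$ and $z'(i,\xi)=1$ for a fixed pair $(i,\xi)$;
- if $\kappa=\aleph_1$ and $\lambda<2^{\aleph_0}$, then $z'(i,\xi')=1$ for all $\xi'$;
- $f:\mathrm{EM}(I_z)\to\mathrm{EM}(I_{z'})$ preserves all $\varphi_m$ and $\neg\varphi_m$.

For $t\in I_z$, write $f(a_t)=\pi_t(a_{\bar u_t})$. Here $\pi_t$ is a finite tuple of terms, and $\bar u_t$ is a finite tuple from $I_{z'}$ that includes the empty sequence.

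We take Skolem hulls $\operatorname{Sk}$ in a large well-ordered structure $(H(\Theta),\in)$. It has constants for the objects fixed so far, for the map $t\mapsto(\pi_t,\bar u_t)$, and for an enumeration of all tuples of terms in length $\mu$.

**Definition 3.7** (the test branch). Apply Lemma 3.2 to the clubs
$$C_k=\{\gamma\in W_k:\operatorname{Sk}(\gamma)\cap\theta_k=\gamma\}$$
to obtain $G$. Since $|\operatorname{ran}G|<\theta_i$, we can choose $\varepsilon\in L_i$ above $\sigma$ and $\xi$ such that
$$\xi_i(\varepsilon)=\xi,\qquad\operatorname{Sk}(\varepsilon\cup\operatorname{ran}G)\cap\theta_i=\varepsilon.$$
In Cases I and II, let $r$ be the member of $\mathcal R_{i,\varepsilon}$, and let $J$ be the countable set of all $\iota$ occurring in it. In Case III, let $J=\omega$; the schedule is defined below. For $\alpha<\kappa$, put
$$H_\alpha=\operatorname{Sk}\big(\alpha\cup\{i,\xi\}\cup\{\varepsilon_n:n<\omega\}\cup\{G(k,\iota):k<\alpha,\ \iota\in J\}\big).$$
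The set $E=\{\alpha<\kappa:H_\alpha\cap\kappa=\alpha\}$ is club. For $\alpha\in E$ we have $H_\alpha\cap\lambda\subseteq\theta_\alpha^-$, because the least $k$ with $\gamma<\theta_k$ is definable from $\gamma$.

Choose $\delta\in S_i$ for $E$ as in Lemma 3.1, and put $H=H_\delta$ and $g=G^\delta$. Call $n$ *pinned* if $n\in Z(E,\delta)$. We have
$$H\cap\kappa=\delta,\qquad H\cap\lambda\subseteq\theta_\delta^-,\qquad H\cap\theta_i\subseteq\varepsilon.\tag{2}$$
Let $\eta$ be the basic branch with parameters $(i,\varepsilon,\delta)$ determined by $g$ and $r$. It lies in $B_z$, since $z(i,\xi)=0$. The places of a block of $\eta$ are called *steps*. When the block is understood, $t_s$ is the initial segment of $\eta$ ending with step $s$.

In Case III we still have to define $r$. Call a finite sequence $\langle F_s\rangle$ of finite subsets of $\varepsilon_n$ *$n$-good* if, after at most $n$ indices are discarded, the rest can be divided into at most $n$ classes, each admitting a strictly decreasing choice function $s\mapsto d_s\in F_s$. The $n$-good sequences form a tree. It is well-founded: an infinite branch would give, by König's lemma, an infinite decreasing sequence of ordinals. Its size is below $\theta_i$, and so are its ranks.

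We build $r$ and $\eta$ together. At step $s$ of block $n$, let $\iota_s=s$, and let $c_s$ be the rank of $\langle F_0,\dots,F_{s-1}\rangle$ in this tree. This determines $t_s$. Let $F_s$ be the set of clocks below $\varepsilon_n$ of those letters with entry in $W_{\delta_n}$ that occur in members of $\bar u_{t_s}$. It is finite, since a member of $I_{z'}$ has only finitely many places with entry in $W_{\delta_n}$.

End the block as soon as $\langle F_0,\dots,F_s\rangle$ is not $n$-good. This happens because the ranks decrease. By induction, $c_s$ and $t_s$ belong to $H_\alpha$ for every $\alpha>\delta_n$. In particular $c_s<\varepsilon$ by (2), so $r$ is a schedule for $\varepsilon$.

In all three cases, then, the nodes $t_s$ of block $n$ belong to $H_\alpha$ for every $\alpha>\delta_n$.

The members of $\bar u_\eta$ are called *components*. For each infinite component $\nu$, fix a representation (1) of a tail of $\nu$, with parameters $(i_\nu,\varepsilon^\nu,\delta^\nu)$. For large $n$ we can then speak of block $n$ of $\nu$ and its bounds. Call $\nu$ *alive* if $\nu\notin H$, $\nu$ is infinite, all its finite initial segments lie in $H$, and $\delta^\nu=\delta$.

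If $\nu$ is alive, then $i_\nu=i$, as the sets $S_i$ are disjoint. Its letters mention a cofinal subset of $\varepsilon^\nu$, so $\varepsilon^\nu\le\varepsilon$ by (2). Since $z'(i,\xi)=1$, it follows that
$$\varepsilon^\nu<\varepsilon\quad\text{for every untwisted alive }\nu.\tag{3}$$

**Lemma 3.8.** *The following holds for all large $n$. Suppose that $\nu\notin H$ is a component, $\nu\restriction m\in H$, and $\gamma\in\operatorname{supp}\nu(m)$ lies in $[\theta^-_{\delta_n},\theta^-_{\delta_{n+1}})$. Then $\nu$ is alive, $m$ is a place of its block $n$, and $\gamma$ is the entry of $\nu(m)$ or a bound at that block. In particular $\gamma\in W_{\delta_n}$.*

*Proof.* If some finite initial segment of $\nu$ is outside $H$, only finitely many ordinals $\gamma$ are involved. They miss the given interval for large $n$.

Otherwise $\nu$ is infinite, and (2) gives $i_\nu<\delta$ and $\delta^\nu\le\delta$. If $\delta^\nu<\delta$, the supports of the letters of a tail of $\nu$ have a common bound below $\theta_\delta^-$, and again the interval is missed for large $n$. If $\delta^\nu=\delta$, then $\nu$ is alive. Outside a finite initial part, each ordinal in a letter of block $l$ is below $\theta_i$, or is an entry or a bound and so lies in $W_{\delta_l}$. $\square$

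For a step $s$ of block $n$ of $\eta$, put
$$x_s=g(n,\iota_s),\qquad x_s^+=g(n,\iota_s+1),\qquad U_s=[x_s,x_s^+).$$
The intervals $U_s$ are disjoint and increase with $s$. Suppose $n$ is pinned and $\delta_n>i$. Then $t_s$ belongs to $\operatorname{Sk}(x_s^+)$, and to $H_\alpha$ for some $\alpha\in E\cap(\delta_n,\delta_{n+1}]$. The same holds for the members of $\bar u_{t_s}$ and their letters. Since $x_s^+\in C_{\delta_n}$,
$$\operatorname{supp}y\subseteq H\cap\big(x_s^+\cup[\theta_{\delta_n},\theta^-_{\delta_{n+1}})\big)\quad\text{for each letter $y$ of a member of }\bar u_{t_s}.\tag{4}$$

The next lemma says that every step must be recorded by an alive component.

**Lemma 3.9.** *Let $n$ be large and pinned, and let $s$ be a step of block $n$. Then there are an alive $\nu$ and a place $m$ of its block $n$ such that $\nu\restriction m$ is an initial segment of a member of $\bar u_{t_s}$, and $\operatorname{supp}\nu(m)$ meets $U_s$.*

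*Proof.* Suppose not. Write $k=\delta_n$, $\bar u=\bar u_{t_s}$ and $N=\operatorname{Sk}(x_s)$, so that $N\cap\theta_k=x_s$. For $x\in W_k$, let $t(x)$ be $t_s$ with the entry of its last letter replaced by $x$. All other ordinals in $t_s$ are below $x_s$, so $x\mapsto t(x)$ is definable from parameters in $N$. The components that belong to $H$ are in $N$, because they are generated by finitely many ordinals below $\theta_\delta^-$ and $n$ is large.

For a component $\nu\notin H$, let $m_\nu$ be the largest $m$ such that $\nu\restriction m$ is an initial segment of a member of $\bar u$. It exists and is below the length of $\nu$, since the members of $\bar u$ and their initial segments lie in $H$. By Lemma 3.8 and our supposition,
$$\operatorname{supp}\nu(m)\subseteq x_s\cup[x_s^+,\theta_k)\cup[\theta^-_{\delta_{n+1}},\lambda)\qquad(m\le m_\nu).\tag{5}$$
For $m<m_\nu$, (4) also applies, so the support is included in $x_s$. Hence $\nu\restriction m_\nu\in N$.

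Let $\bar v\in N$ list the components in $H$ and the nodes $\nu\restriction m_\nu$ for the other components. Let $\Gamma\in N$ be the finite set consisting of $\theta_k$ and the members below $x_s$ of the sets $\operatorname{supp}\nu(m_\nu)$. Consider the following properties of $x\in W_k$, where $\bar u'=\bar u_{t(x)}$.

1. $\pi_{t(x)}=\pi_{t_s}$, and $\bar u'{}^\frown\bar v$ is similar to $\bar u^\frown\bar v$.
2. Whenever $\nu\notin H$ is a component and a member $u_l$ of $\bar u$ is longer than $m_\nu$, the letter $u'_l(m_\nu)$ has the shape of $u_l(m_\nu)$. Its support is below $\theta^-_{\delta_{n+1}}$, and is placed relative to $\Gamma$ in the same way as $\operatorname{supp}u_l(m_\nu)$.

Terms, shapes and similarity types belong to $N$, so these properties are expressible with parameters in $N$. They hold for $x_s$, and therefore for some $x\in N$. Then $x<x_s$.

We claim that $\bar u'{}^\frown\bar u_\eta$ is similar to $\bar u^\frown\bar u_\eta$. By property 1, we only need to compare $u_l$ and $u'_l$ with a component $\nu\notin H$ when both properly extend $\nu\restriction m_\nu$. Put
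$$y=u_l(m_\nu),\qquad y'=u'_l(m_\nu),\qquad y^*=\nu(m_\nu).$$
By maximality of $m_\nu$ we have $y\ne y^*$. The supports of $y$ and $y'$ lie below $\theta^-_{\delta_{n+1}}$. Both avoid $[x_s^+,\theta_k)$: the first by (4), the second because $y'\in N$.

By (5) and property 2, these two supports are therefore placed in the same way relative to $\operatorname{supp}y^*$. Indeed, the members of $\operatorname{supp}y^*$ below $x_s$ are in $\Gamma$, those in $[x_s^+,\theta_k)$ compare with them as $\theta_k$ does except that equality is impossible, and the others are above them. As $y$ and $y'$ have the same shape, they lie strictly on the same side of $y^*$. This proves the claim.

Let $m$ be the length of $t_s$. By the claim and Lemma 2.5, $\varphi_m$ has the same truth value at $(f(a_\eta),f(a_{t_s}))$ as at $(f(a_\eta),f(a_{t(x)}))$. But $t_s=\eta\restriction m$ and $t(x)\ne\eta\restriction m$, contrary to the choice of $f$. $\square$

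Say that an alive $\nu$ *carries* the step $s$ at the place $m$ of its block $n$ if the entry of $\nu(m)$ lies in $U_s$ and $\nu\restriction m$ is an initial segment of a member of $\bar u_{t_s}$. Since entries increase along a block, $\nu$ carries later steps at later places.

**Lemma 3.10.** *There is $q<\omega$ such that, for all large pinned $n$, all but at most $q$ steps of block $n$ are carried by untwisted alive components.*

*Proof.* The number of bounds at block $n$ of the alive components is bounded independently of $n$. Each bound lies in at most one $U_s$. By Lemma 3.9, every step whose interval contains none of these bounds is carried by an alive component. So it suffices to show that a twisted alive $\nu$ carries at most two steps.

Suppose it carries $s<s'<s''$ at the places $m<m'<m''$. The coefficients in its representation (1) sum to $1$. Hence some monomial $X_j/X_\beta$, coming from one of its promises, has nonzero coefficient in all letters of block $n$. The letter $\nu(m)$ occurs in a member of $\bar u_{t_{s'}}$, so (4) gives $j\in H$ and $\beta<x^+_{s'}$.

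By (2), $j<\delta$. As $n$ is large, the definition of a promise says that $\beta$ exceeds all entries of block $n$ of $\nu$. But the entry of $\nu(m'')$ is at least $x_{s''}\ge x^+_{s'}>\beta$, a contradiction. $\square$

**Corollary 3.11.** *Suppose $z(i,\xi)=0$ and $z'(i,\xi)=1$. If $\kappa=\aleph_1$ and $\lambda<2^{\aleph_0}$, suppose also that $z'(i,\cdot)$ is constant. Then no map $\mathrm{EM}(I_z)\to\mathrm{EM}(I_{z'})$ preserves all $\varphi_m$ and $\neg\varphi_m$.*

*Proof.* Suppose there is such a map. Take $q$ as in Lemma 3.10, and let $q'$ be the number of components. Recall that there are infinitely many pinned $n$.

*Case I.* If $\kappa=\aleph_1$, no alive component is untwisted. Block $n$ has $n+1$ steps, which contradicts Lemma 3.10 for large pinned $n$.

If $\kappa>\aleph_1$, every $n$ is pinned. Take a large $n\in A_{i,\varepsilon}$. By (3) and almost disjointness, block $n$ of each untwisted alive component has length one, so that component carries at most one step. Hence $n+1\le q+q'$, which is false for large $n$.

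*Case II.* By (3) and $(\ast)$, for large $n$ no untwisted alive component has an entry in any $U_s$. Block $n$ has $n+1$ steps, and Lemma 3.10 is again contradicted.

*Case III.* Take a large pinned $n\ge q+q'$ such that $\varepsilon_n\ge\varepsilon^\nu$ for all untwisted alive $\nu$, which is possible by (3). Discard the steps not carried by such components, and also the first step carried by each of them. At most $n$ steps are discarded. Assign each remaining step to an untwisted alive component that carries it. This gives at most $n$ classes.

Suppose $s$ is assigned to $\nu$ and is carried at the place $m$. Since $\nu$ also carries an earlier step, $m-1$ is a place of block $n$ of $\nu$. The letter $\nu(m-1)$ occurs in a member of $\bar u_{t_s}$, and its clock is below $\varepsilon^\nu\le\varepsilon_n$. So this clock belongs to $F_s$.

Along the class of $\nu$ these clocks strictly decrease. Thus the entire sequence $\langle F_s\rangle$ of block $n$ is $n$-good, contrary to the rule by which the block was ended. $\square$

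**Conclusion 3.12.** *Let $\lambda$ and $\chi$ be as in Theorem 2. For every tree template with $|\tau_1|<\lambda$, there are $\chi$ pairwise $L_{\infty\lambda}$-equivalent models $\mathrm{EM}(I)$ of size $\lambda$, such that no map from one to another preserves all $\varphi_m$ and $\neg\varphi_m$.*

*Proof.* The functions $z$ have a domain of size $\lambda$, so there are $2^\lambda$ of them that are pairwise incomparable in the pointwise order. If $\kappa=\aleph_1$ and $\lambda<2^{\aleph_0}$, take instead $2^{\aleph_1}$ pairwise incomparable functions that depend only on $i$. Apply Lemma 3.6 and Corollary 3.11. $\square$

**Proof of Theorems 2 and 3.** For Theorem 2(a), apply Conclusion 3.12 to the template of Fact 2.3(a). Its formulas are first-order, so elementary embeddings preserve them and their negations. For Theorem 2(b), use the tree template derived from Fact 2.3(b). Its vocabulary has size at most $2^{\aleph_0}<\lambda$, and isomorphisms preserve its formulas and their negations.

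The classifiable case of Theorem 3 is Theorem 1(a). If $T$ is not classifiable, use Theorem 1(b) for regular $\lambda$ and Theorem 2 for singular $\lambda$. Since $\lambda>2^{\aleph_0}$, we have $\chi=2^\lambda$, which is also the trivial upper bound for $\mathrm{No}(M)$. $\square$

## References

- [AM] U. Abraham and M. Magidor, Cardinal arithmetic, in *Handbook of Set Theory*, Springer, 2010.
- [Ch] C. C. Chang, Some remarks on the model theory of infinitary languages, Lecture Notes in Math. 72, 1968.
- [GS] M. Gitik and S. Shelah, On some configurations related to the Shelah Weak Hypothesis, arXiv:math/9909087.
- [HS] C. Havlin and S. Shelah, Existence of EF-equivalent non-isomorphic models, arXiv:math/0612245.
- [HT] T. Hyttinen and H. Tuuri, Constructing strongly equivalent nonisomorphic models for unstable theories, *Ann. Pure Appl. Logic* 52 (1991).
- [KS] M. Kojman and S. Shelah, The universality spectrum of stable unsuperstable theories, *Ann. Pure Appl. Logic* 58 (1992).
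- [Mo] M. Moreno, Shelah's Main Gap and the generalized Borel reducibility, arXiv:2308.07510.
- [Pa] E. A. Palyutin, Number of models in $L_{\infty,\omega_1}$ theories II, *Algebra i Logika* 16 (1977).
- [Sc] D. Scott, Logic with denumerably long formulas and finite strings of quantifiers, in *The Theory of Models*, North-Holland, 1965.
- [Sh:c] S. Shelah, *Classification Theory*, 2nd ed., North-Holland, 1990.
- [Sh:g] S. Shelah, *Cardinal Arithmetic*, Oxford University Press, 1994.
- [Sh129] S. Shelah, On the number of nonisomorphic models of cardinality $\lambda$ $L_{\infty\lambda}$-equivalent to a fixed model, *Notre Dame J. Formal Logic* 22 (1981).
- [Sh188] S. Shelah, A pair of nonisomorphic $\equiv_{\infty\lambda}$ models of power $\lambda$ for $\lambda$ singular with $\lambda^\omega=\lambda$, *Notre Dame J. Formal Logic* 25 (1984).
- [Sh189] S. Shelah, On the possible number $\mathrm{no}(M)$ = the number of nonisomorphic models $L_{\infty,\lambda}$-equivalent to $M$ of power $\lambda$, for $\lambda$ singular, *Notre Dame J. Formal Logic* 26 (1985).
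- [Sh220] S. Shelah, Existence of many $L_{\infty,\lambda}$-equivalent, non-isomorphic models of $T$ of power $\lambda$, *Ann. Pure Appl. Logic* 34 (1987), 291–310.
- [Sh228] S. Shelah, On the $\mathrm{no}(M)$ for $M$ of singular power, Lecture Notes in Math. 1182, 1986.
- [ShE59] S. Shelah, General non-structure theory, arXiv:1011.3576.
- [SV644] S. Shelah and P. Väisänen, On inverse $\gamma$-systems and the number of $L_{\infty\lambda}$-equivalent, non-isomorphic models for $\lambda$ singular, *J. Symbolic Logic* 65 (2000).
- [SV718] S. Shelah and P. Väisänen, The number of $L_{\infty\kappa}$-equivalent non-isomorphic models for $\kappa$ weakly compact, arXiv:math/9911232.
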